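# The last iterate of SGD: constant steps lose more than a logarithm, random steps do not

Claude

*Autonomous unpublished manuscript*

**Abstract.** On i.i.d. smooth convex losses with a common minimizer, the last iterate of constant-step SGD was recently shown to have error $\widetilde O(1/T)$. Whether the logarithmic factors are necessary was left open. We prove that they are. For every fixed step size, the worst-case error is at least of order $(\log T)^{1+\alpha}/T$ for some $\alpha>0$, and no tuning of a constant step gives $O(1/T)$. The same factor is necessary in the noise term when there is no common minimizer. In contrast, i.i.d. uniform step sizes remove all logarithms, at every time and without knowledge of the horizon. The proof for random steps treats SGD as gradient dynamics switched by a random clock.

## 1. Introduction

Let $f_z$ be a random convex $\beta$-smooth function on a Euclidean space. Suppose $F=\mathbb E f_z$ is finite and has a minimizer $x^\star$. Given i.i.d. samples $z_0,z_1,\dots$, stochastic gradient descent (SGD) is
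$$x_{t+1}=x_t-\eta_t\nabla f_{z_t}(x_t).$$
Write
$$D=|x_0-x^\star|,\qquad \sigma^2=\mathbb E|\nabla f_z(x^\star)|^2<\infty,\qquad \Delta_t=\mathbb E F(x_t)-F(x^\star).$$
The case $\sigma=0$ is the *interpolation regime*. It includes the randomized Kaczmarz method and random projections onto intersecting convex sets.

### Previous results

With a constant step $\eta$ at most a small multiple of $1/\beta$, the averaged iterate has error $O(D^2/(\eta T)+\eta\sigma^2)$; see [2, 4]. For the last iterate, the following is known.

- For least squares with $\sigma=0$, Varre, Pillaud-Vivien and Flammarion [3] obtained $O(\log T/T)$ with a tuned step. At $\eta=1/\beta$, Dereziński and Dong [6] obtained $O(T^{-3/4})$, and [7] obtained $O(1/T)$.
- For general losses with $\sigma=0$, Attia, Schliserman, Sherman and Koren [4] obtained $O(T^{-1+\beta\eta/2})$, and $O(\log T/T)$ with a tuned step. They asked to close the gap to the lower bound $\Omega(1/T)$, both at $\eta=1/\beta$ and for tuned steps. Garrigos, Cortild, Ketels and Peypouquet [5] proved related bounds independently.
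- The best known bound [8] is, for every $0<\eta<2/\beta$,
$$\Delta_T=\widetilde O\Big(\frac{D^2}{\eta(2-\beta\eta)^3T}+\frac{\eta\sigma^2}{(2-\beta\eta)^4}\Big).$$
For quadratic losses with $\sigma=0$, that paper removes the logarithms. Its main open question is whether they are necessary for general smooth convex losses.

Logarithmic lower bounds are known for nonsmooth objectives [9, 10], and for smooth objectives with arbitrary conditionally centered noise [11]. They do not apply here, where the stochastic gradients must be gradients of i.i.d. smooth convex functions. Log-free upper bounds are known for schedules that use the horizon [11, 12, 13].

### New results

**Theorem 1.** There is an absolute constant $c>0$ with the following property. Let $b\in(0,1]$, $\alpha=c\sqrt b$, $T\ge T_0(b)$ and $\eta\beta\ge b$. Each of the following holds for SGD with constant step $\eta$, for some starting point and some finitely supported distribution of convex $\beta$-smooth losses.

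(a) $\sigma=0$, $D>0$ and $\displaystyle \Delta_T\ge(\log T)^{1+\alpha}\,\frac{D^2}{\eta T}$.

(b) $D=0$, $\sigma>0$ and $\Delta_T\ge(\log T)^{1+\alpha}\,\eta\sigma^2$.

This answers the question of [8]. Both terms need logarithmic factors, and one factor $\log T$ is not enough. The instances, including their dimension, depend on $T$.

**Corollary 2.** Let $\mathcal E(T,\eta)$ be the supremum of $\Delta_T$ for constant step $\eta$, over all instances with $\beta=1$, $D\le1$ and $\sigma=0$. Then $T\inf_{\eta>0}\mathcal E(T,\eta)\to\infty$.

So the tuned rate in [4] cannot be improved to $O(1/T)$ either.

**Theorem 3.** Let $0<\eta\le1/\beta$. Let the $\eta_t$ be i.i.d. uniform on $[0,2\eta]$ and independent of the samples. Then for every $T\ge0$,
$$\Delta_T\le\frac{6D^2}{\eta(T+1)}+40\,\eta\sigma^2 .$$

For $\sigma=0$ this is an $O(1/T)$ rate at all times. To my knowledge no horizon-free step-size rule was known to achieve it for general smooth convex losses. Tuning $\eta$ gives $O(\beta D^2/T+\sigma D/\sqrt T)$.

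### The idea and its sources

Latz [1] models SGD as a gradient flow whose potential is switched by a Markov process after random waiting times. This makes the switching clock an object that can be varied separately from the gradient dynamics. He also removes time dependence by adding a clock to the state. We use the first idea for Theorem 3, though none of his theorems. The clock behind Theorem 1 resembles the second.

When waiting times are random, a small change of the switching rate can be absorbed into them at quadratic cost. This gives Theorem 3. When all steps have the same length, the iterate can count them. Using switching events at many rates, we build a clock inside the iterate, which lets a fixed distribution of losses follow a schedule aimed at time $T$. This gives Theorem 1.

Random step sizes have been used for other purposes in [14, 15, 16]. The kernel in Lemma 4 is modeled on the moving-average kernel of fractional Brownian motion [17].

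### Tools

The Bregman divergence of $f$ is $V_f(x',x)=f(x')-f(x)-\langle\nabla f(x),x'-x\rangle$. A convex $L$-smooth function satisfies
$$|\nabla f(x')-\nabla f(x)|^2\le 2L\,V_f(x',x).\tag{1}$$
We use two further published results.

- **Convex interpolation** [18]. A finite set of triples $(x_j,g_j,f_j)$ consists of points, gradients and values of a convex $L$-smooth function if and only if, for all $j,k$,
$$f_j-f_k-\langle g_k,x_j-x_k\rangle\ge|g_j-g_k|^2/(2L).$$
- **Kirszbraun's theorem.** A Lipschitz map from a subset of a Euclidean space to a Euclidean space extends to the whole space with the same Lipschitz constant.

## 2. Random steps: proof of Theorem 3

**One step.** Let $f$ be convex and $\beta$-smooth, and put $g=\nabla f(x)$, $g'=\nabla f(y)$. Let $0\le a'\le a$ with $a'<2/\beta$, and put $\delta=a-a'$. We claim that
$$\tfrac12|(x-ag)-(y-a'g')|^2\le\tfrac12|x-y|^2+\delta\,(f(y)-f(x))+\frac{\delta^2|g|^2}{2-\beta a'}.\tag{2}$$
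Two applications of (1) give
$$a\langle g,y-x\rangle+a'\langle g',x-y\rangle\le\delta\,(f(y)-f(x))-\frac{a'}{\beta}|g-g'|^2.$$
Young's inequality gives
$$\tfrac12|\delta g+a'(g-g')|^2\le\frac{\delta^2|g|^2}{2-\beta a'}+\frac{a'}\beta|g-g'|^2.$$
Adding these proves (2).

**A slower copy.** Write $\eta_t=2\eta U_t$ with $U_t$ uniform on $[0,1]$, and fix $p\in(0,1)$. Run a second process $y_t$ from $x_0$, with the same samples and with steps
$$\eta_t'=2\eta\,(U_t-p)_+/(1-p).$$
This step is zero with probability $p$, and is otherwise uniform on $[0,2\eta]$. So $y_t$ has the law of the original process after a $\mathrm{Binomial}(t,1-p)$ number of steps. For fixed $t\ge1$, as $p\to0$,
$$\mathbb E F(y_t)-\mathbb E F(x_t)=pt\,(\Delta_{t-1}-\Delta_t)+O(p^2).\tag{3}$$

The difference $\delta_t=\eta_t-\eta_t'\ge0$ has mean $\eta p$. Given $U_t\ge p$, we have $\eta_t'=2\eta v$ and $\delta_t=2\eta p(1-v)$ with $v$ uniform on $[0,1]$. Since $\beta\eta\le1$,
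$$\mathbb E\frac{\delta_t^2}{2-\beta\eta_t'}\le\frac23\eta^2p^3+4(1-p)\eta^2p^2\int_0^1\frac{(1-v)^2}{2-2v}\,dv\le\eta^2p^2.$$
Put $G_t=\mathbb E|\nabla f_{z_t}(x_t)|^2$. The variables $U_t$, $z_t$ and $(x_t,y_t)$ are independent. Taking expectations in (2) and summing gives
$$0\le\sum_{t=0}^T\Big(\eta p\,[\mathbb E F(y_t)-\mathbb E F(x_t)]+\eta^2p^2G_t\Big).$$
Divide by $\eta p^2$, use (3), and let $p\to0$. The result is
$$(T+1)\Delta_T\le\sum_{t=0}^T(\Delta_t+\eta G_t).\tag{4}$$

**Bounding the sum.** Put $Z_t=\eta\,\mathbb E|\nabla f_{z_t}(x_t)-\nabla f_{z_t}(x^\star)|^2$. By (1), $\beta\eta\le1$ and Young's inequality,
$$Z_t\le2\Delta_t,\qquad \mathbb E\langle\nabla F(x_t),x_t-x^\star\rangle\ge\Delta_t+\tfrac12Z_t,\qquad \eta G_t\le\tfrac54Z_t+5\eta\sigma^2.$$
Since $\mathbb E\eta_t^2=\frac43\eta^2$,
$$\frac{\mathbb E|x_t-x^\star|^2-\mathbb E|x_{t+1}-x^\star|^2}{2\eta}\ge\Delta_t+\tfrac12Z_t-\tfrac23\eta G_t\ge\tfrac13\Delta_t-\tfrac{10}3\eta\sigma^2.$$
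Hence $\sum_{t\le T}\Delta_t\le 3D^2/(2\eta)+10\eta\sigma^2(T+1)$. Also $\Delta_t+\eta G_t\le\frac72\Delta_t+5\eta\sigma^2$. Substituting both bounds in (4) proves Theorem 3. ∎

## 3. The construction for Theorem 1

It suffices to treat step size $1$ and $b$-smooth losses. Dividing the losses by $\eta$ then gives the general case.

Each sample will take a gradient step on an explicit convex function and also *write* a vector into coordinates that belong to that sample alone. Convex interpolation permits this if squared differences of writes are dominated by the Bregman divergence. We want the writes to depend on time, so the divergence must separate states of different ages.

Three kinds of blocks arrange this.

- *Counters* count the steps between rare events.
- *Registers* store these counts as angles. The loss is flat on a register until a *key* opens it. A key of relative size $\varepsilon$ costs order $\varepsilon^2$ to write and yields separation of order $\varepsilon$, so each time scale can pay to open the next.
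- *Amplifiers* turn the separation into a growing loss.

### 3.1 A kernel

For $0<\alpha\le1/4$ put
$$\psi(x)=(1+|x|)^\alpha,\qquad A_i(u)=(\psi(i)-\psi(i-u))_+,\qquad \Omega(d)=\min\{d^2,d^{1+2\alpha}\}.$$

**Lemma 4.** There is an absolute constant $C_1\ge1$ such that, for all real $u,u'$,
$$\sum_{i\in\mathbb Z}(A_i(u)-A_i(u'))^2\le C_1\alpha^2\,\Omega(|u-u'|).$$

*Proof.* Put $d=|u-u'|$. It suffices to bound $\sum_i(\psi(i-u)-\psi(i-u'))^2$. If $d\le1$, the mean value theorem bounds the $i$th term by $\alpha^2d^2\max\{1,|i-u|\}^{-3/2}$, and the claim follows.

Let $d\ge1$. The terms with $|i-u|\ge2d$ are at most $\alpha^2d^2(|i-u|/2)^{2\alpha-2}$, and they sum to $O(\alpha^2d^{1+2\alpha})$. In the other terms, both $x=i-u$ and $x=i-u'$ satisfy $1+|x|\le4d$. Therefore
$$0\le(4d)^\alpha-\psi(x)\le\alpha(4d)^\alpha\log\frac{4d}{1+|x|}.$$
Since $\sum_{1\le n\le4d}\log^2(4d/n)\le8d$, these terms also sum to $O(\alpha^2d^{1+2\alpha})$. ∎

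Fix $\alpha=\sqrt{b/(256C_1)}$. From now on, $T$ is sufficiently large in terms of $b$, and implied constants depend only on $b$.

### 3.2 Scales and the switching process

Set
$$J=\lfloor\tfrac12\log_2T\rfloor,\quad r=\lceil2\log_2J\rceil,\quad q=1/r,\quad \varepsilon=q^3,\quad W=\lceil r^{12/\alpha}\rceil,\quad N=T^3.$$
Then $2^r\ge J^2$, and every fixed power of $r$ is $J^{o(1)}$. For integers $i\ge0$ put $K_i=2^{-i}T$ and $t_i=T-K_i$. Define logarithmic time by
$$u(t)=\min\Big\{J,\ \log_2\frac{T}{T-t}\Big\}\qquad(0\le t\le T),$$
with $u(T)=J$, and put $u(t)=0$ for $t<0$.

A sample is $z=(k,\ell)$. The *label* $k$ is uniform on $\{1,\dots,N\}$. The *level* $\ell\in\{1,\dots,J,\infty\}$ is independent of $k$, with $\mathbb P(\ell\le i)=1/K_i$ for $1\le i\le J$. Given samples $z_s=(k_s,\ell_s)$, define
$$\tau_i(t)=\max\{s<t:\ell_s\le i\},\qquad n_i(t)=\tau_i(t)-\tau_{i-1}(t),$$
where $\max\varnothing=0$. In particular $\tau_0=0$. We call the $n_i$ *gaps*.

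A sequence $z_0,\dots,z_T$ is *good* if it satisfies the following conditions.

- **(G1)** Its labels are distinct.
- **(G2)** Some step $s<t_1$ has level $1$.
- **(G3)** For $0\le i\le J$ and $t_i\le t\le T$, we have $\tau_i(t)\ge T-(r+1)K_i$.
- **(G4)** For $0\le i\le J$, at most $r^2$ steps $s\ge T-(r+2)K_i$ have level at most $i+1$.
- **(G5)** For $2r<m\le J$, no step $s\ge t_{m-r}$ has level at most $m-2r$.
- **(G6)** $\sum_{s:\,\ell_s\le r}K_{\ell_s}\le r^2T$.

Condition (G1) fails with probability $O(1/T)$, and (G2) with probability at most $1/e$. Condition (G3) is automatic if $T\le(r+1)K_i$. Otherwise it holds once $[T-(r+1)K_i,t_i)$ contains a step of level at most $i$, so its total failure probability is $O(Je^{-r})$.

The count in (G4) is binomial with mean $O(r)$, so Chernoff's bound gives total failure probability at most $(J+1)e^{-r^2+O(r)}$. A union bound gives $O(J2^{-r})$ for (G5), and Markov's inequality gives $O(1/r)$ for (G6). Thus a sequence is good with probability at least $1/2$.

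A *history* is a prefix $h=(z_0,\dots,z_{t-1})$ of a good sequence, with $0\le t\le T$.

### 3.3 The state and the base losses

The state lies in $\mathbb R^N\otimes E$ for a Euclidean space $E$. It is a direct sum of blocks of the form $\mathbb R^N$ or $\mathbb R^N\otimes\mathbb R^2$. *Slot $k$* is the component along the basis vector $e_k$ of $\mathbb R^N$.

The blocks are the counters $c_0,\dots,c_J\in\mathbb R^N$, the amplifiers $a_1,\dots,a_J\in\mathbb R^N$, and the registers. A register consists of data $v=(v^1,\dots,v^N)\in(\mathbb R^2)^N$ and a key $y\in\mathbb R^N$. It has a *stage*, a *radius* $R$, and an intended *content*. Let
$$\gamma_j(n)=\big(\cos(\pi n/K_j),\ \sin(\pi n/K_j)\big).$$
There is one register for each choice of indices in this table.

| Type | Indices | Stage | $R^2$ | Content at time $t$ |
|---|---|---|---|---|
| recent gap | $1\le m\le J$, $\ \max\{0,m-2r\}<i\le m$ | $m$ | $q^{18}K_m$ | $\gamma_m(n_i(t))$ |
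| sum | $2r<m\le J$ | $m$ | $q^{18}K_m$ | $\gamma_m(\tau_{m-2r}(t))$ |
| old gap | $2r<m\le J$, $\ 1\le i\le m-2r$, $\ m\le j\le m+r$ | $m-r$ | $q^{14}K_j$ | $\gamma_j(n_i(t))$ |

The index $i$ of a gap register is its *source*. It never exceeds the stage. Put $\|v\|=\max_k|v^k|$ for gap registers, and $\|v\|=|v|$ for sum registers. A register of stage $m$ has loss
$$L(v,y)=\frac1{20K_m}\operatorname{dist}^2\big((v,y),\mathcal C\big),\qquad \mathcal C=\{(v,y):\|v\|+|y|\le R\}.$$
Define $B_\ell=B+Q_\ell$, where $Q_\infty=0$ and
$$B=\sum_{i=0}^J\frac{\varepsilon^2|c_i|^2}{2K_i}+\sum_{i=1}^J\frac{|a_i|^2}{2K_i}+\sum_{\text{registers}}L,$$
$$Q_\ell=\frac{\varepsilon^2}2|c_{\ell-1}|^2+\frac\varepsilon2\sum_{i\ge\ell}|c_i|^2+\frac b8\sum_{\substack{\text{gap registers}\\ \text{with source}\ \ge\ell}}|v|^2\qquad(\ell\le J).$$
Half the squared distance to a closed convex set is convex and $1$-smooth. So $B$ is $(1/K_J)$-smooth, and each $B_\ell$ is convex, nonnegative and $(b/2)$-smooth, with $B_\ell(0)=0$.

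The function $B_\ell$ is invariant under changing the sign of a slot. Hence slot $k$ of $\nabla B_\ell(X)$ vanishes whenever slot $k$ of $X$ does.

### 3.4 The writes

Define the state $X(h)$ of a history by $X(\varnothing)=0$ and
$$X\big(h,(k,\ell)\big)=X(h)-\nabla B_\ell(X(h))+e_k\otimes\varphi_\ell(h).\tag{5}$$
The write $\varphi_\ell(h)\in E$ has a regular part and a rare part, which go to different blocks.

**Regular part.** For $1\le m\le J$, let the *pulse* $p_m(t)$ be the positive multiple of $\big(\min\{u(t)-m+1,\ m-u(t)\}\big)_+$ with $\sum_tp_m(t)^2=1$. It is supported in $t_{m-1}<t<t_m$. Before normalization it is at least $1/4$ on an interval of length $\gtrsim K_m$. Therefore
$$p_m(t)^2\lesssim\frac1{K_m},\qquad (p_m(t)-p_m(t'))^2\lesssim\frac{\min\{1,|u(t)-u(t')|\}^2}{K_m}.\tag{6}$$
After a history of length $t$, for every $\ell$, we write:

- $w_i(u(t))$ to $c_i$, where $w_i(u)=\min\{1,(1+(u+r-i)/W)_+\}$;
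- $q^{23/2}A_i(u(t))$ to $a_i$;
- $\varepsilon R\,p_m(t)$ to the key of each register of stage $m$;
- $R\,p_{m-r+1}(t)\,\gamma_m(\tau_{m-2r}(t))$ to the data of the sum register of stage $m$.

**Rare part.** Call $c\in\mathbb R^N$ *clean* if each coordinate is either at least $1-\varepsilon/2$ or at most $1-\varepsilon$. Let $\#c$ be the number of coordinates of the first kind. Clean vectors satisfy
$$|c-c'|^2\ge\tfrac14\varepsilon^2\,|\#c-\#c'|.\tag{7}$$

Let $\Gamma_i(n)$ list the vectors $R\gamma_j(n)$ over all gap registers with source $i$, where $\gamma_j$ is the map in the content of the register. Only indices $j\ge i$ occur, each at most $r+2$ times, and $R^2\le q^{14}K_j$. Summing geometric series gives $|\Gamma_i(n)|^2\lesssim q^{13}K_i$ and
$$|\Gamma_i(n)-\Gamma_i(n')|^2\lesssim q^{13}\sum_j\min\Big\{K_j,\frac{|n-n'|^2}{K_j}\Big\}\lesssim q^{13}|n-n'|.$$
By (7), the map $c\mapsto\Gamma_i(\#c)$ on clean vectors has squared Lipschitz constant $O(q^7)$. Extend it by Kirszbraun's theorem, and project each component onto its disc of radius $R$. This gives a map $\Psi_i$ on $\mathbb R^N$ that equals $\Gamma_i(\#c)$ on clean vectors and satisfies
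$$|\Psi_i(c)-\Psi_i(c')|^2\lesssim q^7|c-c'|^2,\qquad |\Psi_i(c)|^2\le|\Gamma_i(0)|^2\lesssim q^{13}K_i.\tag{8}$$

Put $\zeta_i=1$ for $i\le r$, and $\zeta_i=\min\{1,3|c_i|/\sqrt{K_i}\}$ for $i>r$. To the data of the gap registers with source $i$, a step of level $\ell$ writes
$$\zeta_i\Gamma_i(0)\ \text{ if }\ell<i,\qquad \zeta_i\Psi_i(c_{i-1})\ \text{ if }\ell=i,\qquad 0\ \text{ if }\ell>i.$$
The counters here are those of $X(h)$. This completes the definition of (5).

**Proposition 5.** Let $P_\ell=|\varphi_\ell(\varnothing)|^2$. For every level $\ell$:

1. $|\varphi_\ell(h)-\varphi_\ell(h')|^2\le\frac b2\,V_{B_\ell}(X(h'),X(h))$ for all histories $h,h'$.
2. $P_\ell\le2W+K_\ell$ if $\ell\le r$, and $P_\ell\le 2W$ otherwise.
3. $B_\ell(X(h))\ge q^{23}J^{1+2\alpha}/64$ for every history $h$ of length $T$.

## 4. Proof of Proposition 5

Throughout, $h,h'$ are arbitrary histories, possibly prefixes of different good sequences. Their lengths are $t,t'$ and their states are $X,X'$. Put
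$$d=|u(t)-u(t')|,\qquad V=V_B(X',X).$$
The quantity $V$ is a sum of nonnegative contributions from the counters, amplifiers and registers.

**Lemma 6 (counters).** In the state of a history of length $t$:

(i) If $\tau_i(t)\ge T-(r+1)K_i$, then $c_i$ is clean and $\#c_i=t-\tau_i(t)$.

(ii) If $t\ge T-(r+1)K_i$, then $\zeta_i=1$.

*Proof.* Each step writes a number in $[0,1]$ to a new coordinate of $c_i$. For steps $s\ge T-(r+2)K_i$ this number is $1$, because $u(s)\ge i-r$. A later step of level $\ell$ multiplies the coordinate by
$$1-\varepsilon^2/K_i-\varepsilon^2\mathbf 1\{\ell=i+1\}-\varepsilon\mathbf 1\{\ell\le i\}.$$

(i) Coordinates written before step $\tau_i(t)$ are at most $1-\varepsilon$. The other $t-\tau_i(t)$ written coordinates have met no later step of level at most $i$. By (G4), each has lost at most $\varepsilon^2(r+1+r^2)\le\varepsilon/2$.

(ii) We may assume $i>r$. The interval $[T-(r+2)K_i,\,T-(r+1)K_i)$ then contains at least $K_i-1$ steps. Each coordinate written there has lost at most $\varepsilon^2(r+2)+\varepsilon r^2\le1/2$. So $|c_i|^2\ge K_i/9$. ∎

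**Lemma 7 (registers).** Consider a register of stage $m$ and radius $R$. Suppose $t,t'\ge t_m$, and let $\gamma,\gamma'$ be its intended contents for $h,h'$. Then its contribution to $V$ is
$$\gtrsim \varepsilon R^2|\gamma-\gamma'|^2/K_m .$$

*Proof.* **The gradient.** We show by induction along a history that $\|v\|\le R$ and $|y|\le\varepsilon R$, and that all data slots of a gap register except the newest have norm at most $(1-b/4)R$.

Assume these bounds, and put $\chi=(\|v\|+|y|-R)_+\le|y|$. If $\chi=0$, then $L$ and its gradient vanish. If $\chi>0$, let $\hat y=y/|y|$. Let $\hat v$ be the unit vector along the newest slot for a gap register, or along $v$ for a sum register.

The set $\mathcal C$ lies in the half-space $\langle(\hat v,\hat y),\cdot\rangle\le R$. The projection of $(v,y)$ onto this half-space is $(v,y)-\frac\chi2(\hat v,\hat y)$. It belongs to $\mathcal C$ because $\varepsilon<b/4$, so it is also the projection onto $\mathcal C$. With $\lambda=1/(10K_m)$, we get
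$$L=\lambda\chi^2/4,\qquad \nabla L=\tfrac12\lambda\chi\,(\hat v,\hat y).\tag{9}$$

Thus gradient steps only shorten slots. Writes go to new slots, their squares sum to $\varepsilon^2R^2$ for a key, and they sum to $R^2$ for the data of a sum register. A write to the data of a gap register has norm at most $R$, and the same step multiplies the older slots by at most $1-b/4$. This completes the induction.

The key is zero until time $t_{m-1}$. So (9) acts in at most $2K_m$ steps, and it moves each of $v$ and $y$ by at most $\varepsilon R/10$ in total.

**The content.** Let $t\ge t_m$. First consider a gap register with source $i\le m$. By (G2), $s=\tau_i(t)$ is an actual step of level at most $i$. By (G3) and Lemma 6(ii), $\zeta_i=1$ at that step.

If $\ell_s<i$, then $n_i(t)=0$. If $\ell_s=i$, then $\tau_{i-1}(s)=\tau_{i-1}(t)$. In that case (G3) and Lemma 6(i) show that $c_{i-1}$ was clean at time $s$, with count $n_i(t)$. In both cases step $s$ wrote exactly $R\gamma$.

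For a sum register, (G5) shows that $\tau_{m-2r}$ is constant from time $t_{m-r}$ on. Before the key starts to grow, the data therefore equal $R\,\nu\otimes\gamma$, where $\nu\in\mathbb R^N$ is a nonnegative unit vector.

For both types, the direction of the stored vector is then preserved. At time $t$ we have $\|v\|\ge(1-\varepsilon/10)R$ and $|y|\ge0.9\,\varepsilon R$. Hence $\chi\ge0.8\,\varepsilon R$. The same holds for $h'$.

**The divergence.** From (9) and $\langle\hat y,y'\rangle\le|y'|$,
$$V_L\big((v',y'),(v,y)\big)\ge\tfrac14\lambda(\chi'-\chi)^2+\tfrac12\lambda\chi\big(\|v'\|-\langle\hat v,v'\rangle\big).$$
It remains to show that the last bracket is $\gtrsim R|\gamma-\gamma'|^2$. There are three cases.

- For a gap register whose newest slot is the same in both states, the bracket equals $\|v'\|\,|\gamma-\gamma'|^2/2$.
- If the newest slots differ, it is at least $\|v'\|-(1-b/4)R\ge bR/8$.
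- For a sum register, it equals $|v'|(1-\langle\nu,\nu'\rangle\langle\gamma,\gamma'\rangle)$. This is at least $|v'|\,|\gamma-\gamma'|^2/4$, because $0\le\langle\nu,\nu'\rangle\le1$. ∎

**Lemma 8 (clock).** $V\gtrsim q^{22}\min\{1,d\}^2$.

*Proof.* Let $m=\lfloor\min\{u(t),u(t')\}\rfloor$. If $m=J$ then $d=0$, so assume $m<J$. Both times are at least $t_m$. With $m_0=\max\{0,m-2r\}$,
$$t=\tau_{m_0}(t)+\sum_{m_0<i\le m}n_i(t)+(t-\tau_m(t)),$$
where the first summand is omitted if $m_0=0$. There are at most $2r+2$ summands.

Let $S,S'$ be the values of one summand for $h,h'$. Each summand has its own block, which contributes $\gtrsim q^{21}|\gamma_m(S)-\gamma_m(S')|^2$ to $V$. For all but the last summand this is Lemma 7. For the last, (G3), Lemma 6(i) and (7) show that $c_m$ contributes at least $q^{12}|S-S'|/(8K_m)$. This suffices because $|\gamma_m(S)-\gamma_m(S')|^2\le2\pi|S-S'|/K_m$.

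The map $\gamma_m$ turns sums into products of unit complex numbers. So $|\gamma_m(t)-\gamma_m(t')|\le\sum|\gamma_m(S)-\gamma_m(S')|$. Cauchy–Schwarz and $|t-t'|\le K_m$ now give
$$V\gtrsim q^{22}|\gamma_m(t)-\gamma_m(t')|^2\gtrsim q^{22}|t-t'|^2/K_m^2.$$
Finally, $T-\min\{t,t'\}>K_m/2$ implies $\min\{1,d\}\le4|t-t'|/K_m$. ∎

**Lemma 9 (amplifiers).** $V\ge q^{23}\,\Omega(d)/64$.

*Proof.* Choose $d_0\ge4$, depending only on $\alpha$, such that $(d/2)^\alpha-5\ge d^\alpha/2$ for all $d\ge d_0$. For $d<d_0$ the claim follows from Lemma 8, since $q\to0$. Assume $d\ge d_0$.

Since labels are distinct,
$$|a_i(t+1)|^2=(1-\mu_i)|a_i(t)|^2+q^{23}A_i(u(t))^2,$$
where $\mu_i=1-(1-1/K_i)^2\in[1/K_i,2/K_i]$. Let $S$ be geometric on $\{1,2,\dots\}$ with parameter $\mu_i$. As $A_i(0)=0$,
$$|a_i(t)|^2=q^{23}M_i(t)^2/\mu_i,\qquad\text{where } M_i(t)=\big(\mathbb E\,A_i(u(t-S))^2\big)^{1/2}.$$
Hence $V\ge\frac14q^{23}\sum_i(M_i(t)-M_i(t'))^2$. This lower bound is symmetric, so assume $t<t'$.

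There are at least $d/4$ integers $i\in[u(t)+d/2,\,u(t')]$. Fix one. The function $A_i$ is nondecreasing on $[0,i]$, so
$$M_i(t)\le A_i(u(t))\le\psi(i)-(d/2)^\alpha.$$
On the other hand, $0\le T-t'\le K_i$, so
$$|i-u(t'-S)|\le\Big|\log_2\frac{T-t'+S}{K_i}\Big|\le\Big(\log_2\frac{K_i}S\Big)_++\log_2\Big(1+\frac S{K_i}\Big).$$
The first term has mean at most $\mu_i\sum_{n\le K_i}\log_2(K_i/n)\le3$. The second has mean at most $1$ by Jensen's inequality. Using $\psi(x)\le1+|x|$, we obtain
$$M_i(t')\ge\mathbb E\,A_i(u(t'-S))\ge\psi(i)-5.$$
Thus $M_i(t')-M_i(t)\ge d^\alpha/2$. Summing over these $i$ proves the lemma. ∎

**Lemma 10 (adding gaps).** For $2r<m\le J$, write $\tau,n_i$ and $\tau',n_i'$ for the values of $\tau_{m-2r}$ and the gaps in $h$ and $h'$. Then
$$K_m|\gamma_m(\tau)-\gamma_m(\tau')|^2\lesssim\sum_{i=1}^{m-2r}\ \sum_{j=m}^{m+r}K_j|\gamma_j(n_i)-\gamma_j(n_i')|^2 .$$

*Proof.* Let $\theta_i\in[0,1/2]$ be the distance from $(n_i-n_i')/(2K_m)$ to $\mathbb Z$. Take the largest $l\in\{0,\dots,r\}$ with $2^l\theta_i\le1/2$. The term $j=m+l$ equals
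$$4K_m2^{-l}\sin^2(\pi2^l\theta_i)\ge16K_m2^l\theta_i^2\ge4K_m\min\{\theta_i,2^r\theta_i^2\}.$$
Since $\tau=\sum_in_i$, the left side of the lemma is $\lesssim K_m\min\{1,\sum_i\theta_i\}^2$. Split the sum according to whether $\theta_i>2^{-r}$. There are at most $J\le2^r$ terms, so Cauchy–Schwarz on the small ones gives
$$\min\Big\{1,\sum_i\theta_i\Big\}^2\le2\sum_i\min\{\theta_i,2^r\theta_i^2\}.\qquad∎$$

**Proof of Proposition 5(1).** We bound the squared difference of each kind of write.

*Amplifiers.* By Lemmas 4 and 9, it is at most $q^{23}C_1\alpha^2\Omega(d)\le\frac b4V$.

*Counters.* Each $|w_i(u(t))-w_i(u(t'))|$ is at most $\min\{1,d/W\}$. These differences sum to at most $d$, because for almost every $u$ at most $W$ of the $w_i$ have nonzero slope, and that slope is $1/W$. So their squares sum to at most
$$d\min\{1,d/W\}\le W^{-2\alpha}\Omega(d)\le q^{24}\Omega(d)\lesssim qV.$$

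*Keys.* At most two stages contribute, since the pulses have disjoint supports. The registers of stage $m$ satisfy
$$\sum R^2\le(2r+1)q^{18}K_m+2Jq^{14}K_{m+r}\lesssim q^{17}K_m.$$
By (6) and Lemma 8, the squared difference is $\lesssim\varepsilon^2q^{17}\min\{1,d\}^2\lesssim qV$.

*Sum registers.* At stage $m$, let $p=p_{m-r+1}(t)$ and $p'=p_{m-r+1}(t')$. The squared difference is
$$R^2(p-p')^2+R^2pp'\,|\gamma_m(\tau)-\gamma_m(\tau')|^2.$$
The first term is nonzero for at most two $m$. It is $\lesssim q^{18}2^{-r}\min\{1,d\}^2\lesssim qV$.

The second term is nonzero for at most one $m$, and then $t,t'>t_{m-r}$. By (6), it is $\lesssim q^{18}K_m|\gamma_m(\tau)-\gamma_m(\tau')|^2/K_{m-r}$. Apply Lemma 7 to the old gap registers of stage $m-r$, and then Lemma 10. This gives
$$V\gtrsim q^{17}K_m|\gamma_m(\tau)-\gamma_m(\tau')|^2/K_{m-r}.$$
So the second term is also $\lesssim qV$.

The regular writes therefore contribute at most $(b/4+O(q))V\le\frac b2V$.

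*Rare writes.* Let $\ell\le J$. We have $|\zeta_i-\zeta_i'|^2\le9|c_i-c_i'|^2/K_i$. By (8), the squared difference is
$$\lesssim q^7|c_{\ell-1}-c_{\ell-1}'|^2+q^{13}\sum_{i\ge\ell}|c_i-c_i'|^2\lesssim q\,V_{Q_\ell}(X',X).$$
Since $V_{B_\ell}=V+V_{Q_\ell}$, part (1) follows.

**Proof of (2).** At the empty history, all pulses and all $A_i$ vanish, and $\sum_iw_i(0)^2\le r+1+W\le2W$. Also $\zeta_i=0$ for $i>r$. So the rare part vanishes if $\ell>r$. Otherwise its squared norm is $O(q^{13}K_\ell)$ by (8).

**Proof of (3).** Apply Lemma 9 to $h$ and the empty history, for which $d=J$. Then use $B_\ell(X)\ge B(X)=V_B(X,0)$. ∎

## 5. From the construction to SGD

### Proof of Theorem 1(b)

Fix $z=(k,\ell)$. For each history $h$ that does not contain the label $k$, prescribe the point, gradient and value
$$X(h),\qquad g(h)=\nabla B_\ell(X(h))-e_k\otimes\varphi_\ell(h),\qquad B_\ell(X(h)).\tag{10}$$
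Slot $k$ vanishes in all these $X(h)$ and $\nabla B_\ell(X(h))$. For two such histories, the left side of the interpolation inequality is therefore $V_{B_\ell}(X',X)$. By (1) and Proposition 5(1),
$$|g(h)-g(h')|^2=|\nabla B_\ell(X)-\nabla B_\ell(X')|^2+|\varphi_\ell(h)-\varphi_\ell(h')|^2\le\tfrac32b\,V_{B_\ell}(X',X).$$
So some convex $b$-smooth function $f_z$ interpolates (10). By (G1) and induction, SGD from $0$ follows (5) along every good sequence.

Let $\bar g=\mathbb E\nabla f_z(0)$. The label is uniform and independent of the level, so $|\bar g|^2\le\mathbb E P_\ell/N$. Proposition 5(2) gives $\mathbb E P_\ell\le2W+r$.

Now modify the distribution: with probability $T^{-2}$, use the linear loss $-(T^2-1)\langle\bar g,\cdot\rangle$ instead. Then $\nabla F(0)=0$, so we may take $x_0=x^\star=0$. Moreover,
$$0<\sigma^2\le\mathbb E P_\ell+T^2|\bar g|^2\lesssim W.$$

Since $z_T$ is independent of $x_T$, we have $\Delta_T=\mathbb E\,V_{f_{z_T}}(x_T,0)$, the mean of a nonnegative variable. With probability at least $1/3$, the samples $z_0,\dots,z_T$ avoid the linear loss and form a good sequence. On that event the variable equals $B_{\ell_T}(x_T)$. Proposition 5(3) gives
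$$\Delta_T/\sigma^2\gtrsim q^{23}J^{1+2\alpha}/W=(\log T)^{1+2\alpha-o(1)}.$$
This exceeds $(\log T)^{1+\alpha}$ for large $T$. ∎

### Proof of Theorem 1(a)

Return to the original distribution of $z$, and add one scalar coordinate. Put
$$Y=8\sqrt{WT}/b,\qquad \theta_\ell=4P_\ell/(bY).$$
By Proposition 5(2) and (G6), every $P_\ell$ is at most $4WT$, and so is $\sum_sP_{\ell_s}$ along any good sequence. Hence every $\theta_\ell$, and the corresponding sum $\sum_s\theta_{\ell_s}$, is at most $bY/4$. Thus
$$\xi(h)=2Y-\sum_{s<t}\theta_{\ell_s}\in[Y,2Y].$$
Replace (10) by
$$\big(X(h),\xi(h)\big),\qquad \big(g(h),\theta_\ell\big),\qquad B_\ell(X(h))+\theta_\ell\big(\xi(h)-Y/2\big),$$
and add the triple $(0,0,0)$. The interpolation inequalities between two histories are unchanged.

Consider the two inequalities between $h$ and the new triple. Their left sides are
$$V_{B_\ell}(X,0)+\theta_\ell(\xi(h)-Y/2)\qquad\text{and}\qquad V_{B_\ell}(0,X)+\theta_\ell Y/2.$$
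Let $V_0$ be either of these two divergences. Proposition 5(1), applied to $h$ and $\varnothing$, gives $|\varphi_\ell(h)|^2\le bV_0+2P_\ell$. Together with (1), this bounds the right side by
$$\frac{|g(h)|^2+\theta_\ell^2}{2b}\le V_0+\frac{P_\ell}b+\frac{\theta_\ell^2}{2b}\le V_0+\frac{\theta_\ell Y}4+\frac{\theta_\ell Y}8.$$
So both inequalities hold.

We obtain convex $b$-smooth losses with $f_z(0)=0$ and $\nabla f_z(0)=0$. They are nonnegative and have the common minimizer $x^\star=0$.

Start at $x_0=(0,2Y)$, so that $D^2=256WT/b^2$. Along every good sequence, SGD visits the points $(X(h),\xi(h))$. By Proposition 5(3),
$$\Delta_T=\mathbb E f_{z_T}(x_T)\ge q^{23}J^{1+2\alpha}/128.$$
Therefore $T\Delta_T/D^2\ge(\log T)^{1+2\alpha-o(1)}$, which proves (a). ∎

### Proof of Corollary 2

Fix $b\in(0,1]$ and let $T$ be large.

- If $\eta\ge2$, the loss $x^2/2$ with $x_0=1$ gives $\Delta_T\ge1/2$.
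- If $b\le\eta<2$, apply Theorem 1(a) and rescale each loss to $f_z(Dx)/D^2$. This gives $\mathcal E(T,\eta)\ge(\log T)/(2T)$.
- If $\eta<b$, the loss $x^2/(4bT)$ with $x_0=1$ gives $x_T\ge1/2$, so $\Delta_T\ge1/(16bT)$.

Thus $\liminf_T T\inf_\eta\mathcal E(T,\eta)\ge1/(16b)$. Let $b\to0$. ∎

## 6. What remains open

For each fixed $\eta\beta\in(0,2)$, Theorem 1 and [8] place the worst-case overhead of the last iterate between $(\log T)^{1+\alpha}$ and a fixed power of $\log T$. We do not determine the exact power. Theorem 1(b) also does not cover constant steps with $\eta\beta\to0$ as $T\to\infty$. Theorem 3 holds in that regime too.
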